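\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Rea}{Re}

\title{Volumes of superunitary regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The superunitary region of a finite type cluster algebra is compact and carries a canonical measure. We compute its volume in closed form for every classical Dynkin type and for $G_2$. In type $A$ the volumes are $\log 2,\ \pi^2/12,\ \zeta(3),\ 29\pi^4/1440,\dots$. In all four classical families they are integrals of powers of the single function $\pi/(\nu\sin\pi\nu)$. We also find the volume of the space of periodic real friezes with entries at least $1$ and a given growth coefficient.
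\end{abstract}

\maketitle

\section{Summary of results}

\subsection{Superunitary regions}

Let $\sA$ be the coefficient-free cluster algebra of a Dynkin diagram $\Gamma$ of rank $n$. Gunawan and Muller \cite{GM22} introduced its \textbf{superunitary region} $\sA(\RR_{\geq1})$, the set of real points at which no cluster variable is less than $1$. They proved that it is a compact cell complex, homeomorphic to the generalized associahedron.

The points where all cluster variables are integers are the positive integral friezes of type $\Gamma$, so compactness shows that these are finite in number. They have been counted in the classical types \cite{CC73,FP16}, and more recently in types $E_7$ and $E_8$ \cite{Zha25}. The whole region is the space of \emph{real} friezes with entries at least $1$, and we ask for its size.

\subsection{Volumes}

A mutation replaces a variable $x$ by $f/x$, where $f$ does not involve $x$. Hence the measure
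\[ \Omega := |d\log x_1\wedge\cdots\wedge d\log x_n| \]
is the same for every cluster. Define $\Vol(\Gamma):=\int_{\sA(\RR_{\geq1})}\Omega$.

\begin{ex}
In type $A_1$ the two cluster variables are $x$ and $2/x$. The region is the interval $[1,2]$, so $\Vol(A_1)=\log2$.
\end{ex}

To state the general answer, put
\[ K(\nu):=\frac{\pi}{\nu\sin\pi\nu},\qquad I(h):=\frac1{2\pi i}\int_{\frac12-i\infty}^{\frac12+i\infty}h(\nu)\,d\nu . \]
On the strip $|\Rea\nu|<1$ we take the square root $K^{1/2}=\nu^{-1}+\cdots$, which is an odd function. With $\psi$ the digamma function and $\gamma$ Euler's constant, put
\[ \Psi(\nu):=-\psi(1+\nu)-\psi(1-\nu)-2\gamma=2\zeta(3)\nu^2+2\zeta(5)\nu^4+\cdots . \]

\begin{thmIntro}\label{thm:A}
The superunitary regions of classical type have volumes
\begin{align*}
\Vol(A_n)&=\tfrac{2}{n+1}\,I\big(K^{(n+1)/2}\big), &
\Vol(B_n)&=I\big(K^{(n+1)/2}\big),\\
\Vol(C_n)&=I\big(2\cos(\tfrac{\pi\nu}2)\,K^{(n+1)/2}\big), &
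\Vol(D_n)&=I\big(\Psi\,K^{n/2}\big).
\end{align*}
In addition, $\Vol(G_2)=2\pi^2/9$.
\end{thmIntro}

These integrals can be evaluated by residues. Table \ref{table} lists the first values, with $\beta(2)$ denoting Catalan's constant. In rank $5$ one finds
\[ \Vol(A_5)=\tfrac{15}8\zeta(5)+\tfrac18\pi^2\zeta(3),\qquad \Vol(D_5)=\zeta(5)+\tfrac5{12}\pi^2\zeta(3). \]

\begin{table}[h]
\[\begin{array}{|c|c|c|c|c|}
\hline
n & A_n & B_n & C_n & D_n\\ \hline
2 & \pi^2/12 & \pi^2/8 & \pi^2/8 & \log^22\\
3 & \zeta(3) & 2\zeta(3) & \pi\beta(2)-\frac38\zeta(3) & \zeta(3)\\
4 & 29\pi^4/1440 & 29\pi^4/576 & 59\pi^4/1152 & \pi^4/36\\ \hline
\end{array}\]
\caption{Volumes of superunitary regions ($D_2=A_1\times A_1$ and $D_3=A_3$)}\label{table}
\end{table}

\begin{thmIntro}\label{thm:B}
\begin{enumerate}
\item For even $n$, the volumes in types $A_n$, $B_n$ and $C_n$ are rational multiples of $\pi^n$. The odd series $y=\sum_{n\text{ even}}\Vol(A_n)z^{n+1}$, where $\Vol(A_0):=1$, solves
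\[ y\sin\pi y=\pi z^2 . \]
\item For odd $n\geq3$, the volumes in types $A_n$, $B_n$ and $D_n$ are rational combinations of the numbers $\pi^{2j}\zeta(n-2j)$ with $n-2j\geq3$.
\item In each classical family, $\Vol^{1/n}$ tends to $\min_{0<c<1}K(c)^{1/2}=2.328\ldots$.
\end{enumerate}
\end{thmIntro}

\subsection{Application to friezes}

Types $B$ and $C$ are two members of a continuous family. Fix $M\geq2$ and $\tau\geq0$. Consider sequences $(v_i)_{i\in\ZZ}$ in $\RR^2$, up to $SL_2(\RR)$, such that $v_{i+M}=\Phi v_i$ for some $\Phi\in SL_2(\RR)$ of trace $\tau$. If $\det(v_i,v_{i+1})=1$ for all $i$, the numbers $\det(v_i,v_j)$ form an $M$-periodic real frieze. The trace $\tau$ is its \emph{growth coefficient} \cite{BFPT19}.

Call the frieze \textbf{superunitary} if $\det(v_i,v_j)\geq1$ whenever $0<j-i\leq M$. These friezes form a space of dimension $M-1$. It has a measure $\Omega$ of the same kind as above (Section \ref{sec:discs}).

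\begin{thmIntro}\label{thm:C}
Write $\tau=2\cos\theta$, where $\theta\in[0,\pi/2]$ or $\theta$ is purely imaginary. The space of superunitary friezes of period $M$ and growth coefficient $\tau$ has volume
\[ I\big(2\cos(\theta\nu)\,K^{M/2}\big). \]
\end{thmIntro}

\subsection{Earlier work}

To our knowledge, these volumes have not been computed before. The closest results concern moduli of hyperbolic surfaces with ideal boundary. Goncharov and Sun \cite{GS24}, Chekhov \cite{Che24}, and Huang and Telpukhovskiy \cite{HT25} extend Mirzakhani's volumes \cite{Mir07} to such spaces by inserting a decaying weight, and zeta values occur there too. Here there is no weight. Instead there is one sharp inequality for each cluster variable.

In rank $2$, our formula follows from the dilogarithm identity of the cluster algebra \cite{Cha05,Nak11}; see Section \ref{sec:G2}. In higher rank we rescale a vertex of a polygon until an inequality becomes an equality, and then cut the polygon. This is modeled on Tutte's recursions for planar maps and on Kenyon and Winkler's treatment of branched polymers \cite{KW09}. We solve the resulting recursions by Wiener--Hopf factorization, as in the theory of random walks \cite{Spi56}.

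The method relies on polygon models. It does not give the volumes in types $E_6$, $E_7$, $E_8$ and $F_4$, and it does not address the conjectures of \cite{GM22} in infinite type.

\section{Recollections on polygons and discs}

\subsection{Polygons}

Fix positive lengths for the sides of an $N$-gon. A \emph{positive point} assigns a number $\lambda_{ij}>0$ to each diagonal so that
\begin{equation}\label{eq:ptolemy}
\lambda_{ik}\lambda_{jl}=\lambda_{ij}\lambda_{kl}+\lambda_{il}\lambda_{jk}\qquad(i<j<k<l).
\end{equation}
The diagonals of any triangulation are free coordinates, and $\Omega$ is the product of their logarithmic differentials. We call the sides and diagonals \emph{edges} and the diagonals \emph{variables}. The superunitary region is where all variables are at least $1$. If all sides equal $1$, this is the superunitary region of type $A_{N-3}$ \cite{FZ03}.

For $m\geq2$ and $0<\mu\leq1$, let $p_m(\mu)$ be the volume of the superunitary region of an $(m+1)$-gon with one side $\mu$ and $m$ sides equal to $1$. Thus
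\[ p_2=1,\qquad p_3(\mu)=\log(1+\mu),\qquad p_{n+2}(1)=\Vol(A_n). \]

\subsection{Discs}\label{sec:discs}

Take $v_i$, $\Phi$ and $\tau\geq0$ as in the summary, and put $\lambda_{ij}=\det(v_i,v_j)$. We require $\lambda_{ij}>0$ for $0<j-i\leq M$, and we fix the sides $\lambda_{i,i+1}$, which need not equal $1$. Pairs $(i,j)$ are considered up to translation by $M$. A pair is an \emph{arc} if $2\leq j-i<M$ and a \emph{loop} if $j-i=M$.

Relation \eqref{eq:ptolemy} holds for all indices. For $i<j<i+M$ we also have $\lambda_{i,j+M}=\tau\lambda_{ij}+\lambda_{j,i+M}$, so $\lambda_{ij}>0$ whenever $0<j-i<2M$. We use two models.

\emph{The disc of trace $\tau$.} The variables are the arcs and the loops. A loop $(i,i+M)$ and a triangulation of the polygon $i,\dots,i+M$ give free coordinates. Every flip is either \eqref{eq:ptolemy} or
\[ \lambda_{0M}\lambda_{j,j+M}=\lambda_{0j}^2+\tau\lambda_{0j}\lambda_{jM}+\lambda_{jM}^2 , \]
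so $\Omega$ is well defined; this is a generalized cluster structure of \cite{CS14}. Suppose all sides equal $1$. For $\tau=0$ we obtain type $C_{M-1}$. For $\tau=2$ we obtain type $B_{M-1}$, after replacing each loop by its square root \cite[\S12]{FZ03}. That replacement halves $\Omega$.

\emph{The punctured disc.} Let $\tau=2$, and also choose a vector $v_\infty$ fixed by $\Phi$ with $r_i:=\det(v_i,v_\infty)>0$. Put $s_i:=\lambda_{i,i+M}/r_i$. The ratio $s_i/r_i$ does not depend on $i$, and
\begin{equation}\label{eq:radii}
\lambda_{ik}r_j=\lambda_{ij}r_k+\lambda_{jk}r_i\qquad(i<j<k).
\end{equation}
The same relation holds for the $s_i$. The variables are the arcs and the \emph{radii} $r_i,s_i$, and exchanging $r$ with $s$ is a symmetry. If all sides equal $1$, this is type $D_M$ \cite{FT18}.

In either model, let $E_M(\mu)$ be the volume of the superunitary region when $\lambda_{-1,0}=\mu$ and the other sides equal $1$. For $M=2$ the exchange relations give
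\begin{equation}\label{eq:E2}
E_2(\mu)=\log(1+\tau\mu+\mu^2)\quad\text{and}\quad E_2(\mu)=\log^2(1+\mu),
\end{equation}
respectively.

\subsection{Rescaling}

To \emph{rescale a vertex by $t$} is to multiply the length of each edge by $t^k$, where $k$ is the number of its ends at that vertex. This preserves all the relations and the measure $\Omega$.

We will use the following change of variables. Suppose that rescaling multiplies a variable $e$ by $t^k$ with $k\neq0$, and that we rescale each point so that $e$ becomes $1$. Choose coordinates that include $e$. In logarithms the substitution is triangular, so $\Omega$ becomes $|k|\,dt/t$ times the measures of the pieces obtained by cutting along $e$. No power of one variable is proportional to a power of another. Hence the points at which two variables reach $1$ at the same moment have measure zero.

\section{Recursions for volumes}

Call a $C^1$ function $f$ on $(0,1]$ \emph{tame} if $f(\mu)$ and $\mu f'(\mu)$ are $O(\mu^c)$ for every $c<1$. Define
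\[ (f\star h)(\mu):=\int_0^1f(t)\,h(t\mu)\,\frac{dt}t . \]
If $f$ is bounded and $h$ is tame, then $f\star h$ is tame.

\subsection{Polygons with one short side}

\begin{prop}\label{prop:polygon}
For $m\geq4$,
\[ p_m=\sum_{k=2}^{m-2}p_k\star p_{m+1-k}. \]
In particular, $p_m$ is tame for all $m\geq3$.
\end{prop}

\begin{proof}
We use induction on $m$. Label the vertices $0,\dots,m$, with $\lambda_{0m}=\mu$. Let $R$ be the set of positive points at which every diagonal other than $(1,m)$ is at least $1$. We compute the volume of $R$ in two ways.

The part of $R$ with $\lambda_{1m}\geq1$ has volume $p_m(\mu)$. On the part with $\lambda_{1m}<1$, the conditions at the vertex $0$ are automatic, because $\lambda_{0j}\lambda_{1m}\geq\lambda_{01}\lambda_{jm}\geq1$. This part therefore has volume $\int_0^1p_{m-1}(t)\,dt/t=p_{m-1}\star p_2$.

Now take a point of $R$, write $\min_{2\leq j<m}\lambda_{0j}=1/t$, and rescale the vertex $0$ by $t$. Some diagonal $(0,j)$ becomes $1$, and the two sides at $0$ become $t$ and $t\mu$. Cutting along $(0,j)$ gives superunitary points of two polygons, with volumes $p_j(t)$ and $p_{m+1-j}(t\mu)$.

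Conversely, glue any two such points. A diagonal $(a,b)$ with $0<a<j<b$ satisfies
\[ \lambda_{ab}=\lambda_{0a}\lambda_{jb}+\lambda_{aj}\lambda_{0b}. \]
The first term is at least $1$ if $a>1$, and the second is at least $1$ if $b<m$. So the glued point comes from $R$.

Hence $R$ has volume $\sum_{j=2}^{m-1}p_j\star p_{m+1-j}$, which is finite by induction. The term $j=m-1$ cancels the volume of the part with $\lambda_{1m}<1$.
\end{proof}

\begin{ex}
The proposition gives $p_4(\mu)=-\Li_2(-\mu)$, so $\Vol(A_2)=\pi^2/12$. At the next step,
\[ \Vol(A_3)=\int_0^1\big(-\Li_2(-t)+\log^2(1+t)\big)\frac{dt}t=\tfrac34\zeta(3)+\tfrac14\zeta(3)=\zeta(3). \]
\end{ex}

\subsection{Polygons with two short sides}

Consider an $N$-gon with two sides $\alpha,\beta\leq1$ and all other sides equal to $1$. Suppose the two short sides are separated by $d\geq1$ sides in one direction and by at least one side in the other. Let $P^d_N(\alpha,\beta)$ be the volume of its superunitary region.

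\begin{lemma}\label{lem:two}
Let $M\geq3$ and $0<t,\mu\leq1$. Then $P^1_{M+1}(\alpha,\beta)=p_M(\alpha\beta)$, and
\[ P^2_{M+2}(t,t\mu)=\int_0^t\varphi_M(s,\mu)\frac{ds}s,\qquad
\varphi_M(s,\mu):=2p_M(s^2\mu)+\sum_{k=3}^{M-1}p_k(s)\,p_{M+2-k}(s\mu). \]
\end{lemma}

\begin{proof}
Rescale each vertex $i$ by $s^{w_i}$, and let $V(s)$ be the volume for the resulting side lengths. For a diagonal $e=(i,j)$ put $w_e=w_i+w_j$. Let $V_e(s)$ be the product of the volumes of the two polygons obtained by setting $\lambda_e=1$ and cutting along $e$. If no two adjacent sides are both less than $1$, we claim that
\begin{equation}\label{eq:flux}
V(s_2)-V(s_1)=\int_{s_1}^{s_2}\sum_ew_eV_e(s)\,\frac{ds}s .
\end{equation}
Indeed, a given point is superunitary for an interval of values of $s$. The interval begins when a diagonal with $w_e>0$ reaches $1$, and it ends when a diagonal with $w_e<0$ reaches $1$. When $\lambda_e=1$ and both pieces are superunitary, every diagonal crossing $e$ is at least $1$, since one of the two products in \eqref{eq:ptolemy} involves no short side. So the terms with $w_e>0$ measure the points that enter the region between $s_1$ and $s_2$, and the terms with $w_e<0$ measure those that leave it.

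For $d=1$, give weights $1,-1$ to the ends of the separating side, and weight $0$ to the other vertices. The short sides become $s\alpha$ and $\beta/s$. The diagonals at either weighted vertex have $\sum V_e=\sum_{k=2}^{M-1}p_k(s\alpha)\,p_{M+1-k}(\beta/s)$, so the two contributions cancel. Taking $s=1/\alpha$ proves the first formula.

For $d=2$, start from the short sides $1,\mu$, and give weights $1,-1,1$ to the three vertices of the separating sides. The short sides become $s$ and $s\mu$. The diagonal joining the two vertices of weight $1$ contributes $2p_M(s^2\mu)$, by the first formula. The other diagonals at the three vertices give the products $p_k(s)\,p_{M+2-k}(s\mu)$, with $k$ in the ranges $[2,M-1]$, $[2,M]$ and $[3,M]$ respectively. So the integrand in \eqref{eq:flux} is $\varphi_M(s,\mu)$. Finally, $V(1)=p_{M+1}(\mu)$, and this equals $\int_0^1\varphi_M(s,\mu)\,ds/s$ by Proposition \ref{prop:polygon}.
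\end{proof}

\subsection{Discs}

\begin{prop}\label{prop:disc}
For $M\geq3$,
\[ E_M=\sum_{j=2}^{M-1}p_j\star E_{M+1-j}+\sum_{j=3}^{M-1}E_{M+1-j}\star p_j+S_M . \]
Here $S_M=1\star p_M$ for the disc of trace $\tau$, and
\[ S_M(\mu)=2\int_0^1(-\log s)\,\varphi_M(s,\mu)\,\frac{ds}s \]
for the punctured disc. In particular, every $E_M$ is tame.
\end{prop}

\begin{proof}
Again we use induction. Let $R$ be the set of positive points at which every variable other than the arc $(-1,1)$ is at least $1$. In the punctured disc, a loop is at least $1$ whenever its two radii are, because $\lambda_{i,i+M}=r_is_i$.

Suppose that $\lambda_{-1,1}<1$. By \eqref{eq:ptolemy} and \eqref{eq:radii},
\[ \lambda_{0k}\lambda_{-1,1}\geq\lambda_{-1,k}\ \ (2\leq k<M),\qquad
\lambda_{-k,0}\lambda_{-1,1}\geq\lambda_{-k,-1}\ \ (2\leq k\leq M), \]
and $r_0\lambda_{-1,1}\geq r_{-1}$, and likewise for $s$. So the conditions at the vertex $0$ follow from the others. This part of $R$ has volume $E_{M-1}\star p_2$, and the rest has volume $E_M$.

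Now take a point of $R$, and rescale the vertex $0$ by the smallest $t$ that keeps its variables at least $1$. The sides at $0$ become $\lambda_{01}=t$ and $\lambda_{-1,0}=t\mu$, and some variable at $0$ becomes $1$. We cut along that variable. In each case we must check the converse: if the pieces are superunitary, then every variable crossing the cut, other than $(-1,1)$, is at least $1$.

\emph{Case 1: $\lambda_{0j}=1$ with $2\leq j<M$.} The pieces are the polygon $0,\dots,j$ and the disc with vertex set $D=\{0,j,j+1,\dots,M-1\}+M\ZZ$. After a translation, an arc or loop $(a,b)$ crossing the cut has one of three forms.
\begin{itemize}
\item $0<a<j<b$ with $b\in D$. Then $b\leq M$, and $\lambda_{ab}\geq\lambda_{aj}\lambda_{0b}\geq1$.
\item $a<0<b<j$ with $a\in D$. Then $\lambda_{ab}=\lambda_{a0}\lambda_{bj}+\lambda_{0b}\lambda_{aj}$. The first term is at least $1$ if $a\leq-2$. The second is at least $1$ if $a=-1$ and $b\geq2$.
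\item $0<b<j$ and $0<a+M<j$. Then $\lambda_{ab}\geq\lambda_{a0}\lambda_{bj}\geq1$, because $\lambda_{a0}=\lambda_{a+M,M}$ has the first form.
\end{itemize}
For $0<a<j$ we have $r_a\geq\lambda_{aj}r_0\geq1$, and likewise for $s_a$. So this case contributes $p_j\star E_{M+1-j}$. By reflection, the arc $(-j,0)$ contributes $E_{M+1-j}\star p_j$.

\emph{Case 2: $\lambda_{0M}=1$, in the disc of trace $\tau$.} The piece is the polygon $0,\dots,M$. A crossing pair has $a<0<b$. Unless it is $(-1,1)$, we may assume after a reflection that $a\leq-2$. Then $b\leq M-2$, and $\lambda_{ab}\geq\lambda_{a0}\lambda_{bM}\geq1$. The loop is rescaled by $t^2$, so by Lemma \ref{lem:two} this case contributes
\[ 2\int_0^1P^1_{M+1}(t,t\mu)\frac{dt}t=2\int_0^1p_M(t^2\mu)\frac{dt}t=(1\star p_M)(\mu). \]

\emph{Case 3: $r_0=1$, in the punctured disc.} The piece is the polygon $0,\dots,M,\infty$, whose diagonal $(0,M)$ has length $s_0$. An arc with $a<0<b$ has $\lambda_{ab}=\lambda_{a0}r_b+\lambda_{0b}r_a$, which is at least $1$ unless $(a,b)=(-1,1)$. Also $s_i=r_is_0\geq1$. This case and the symmetric case $s_0=1$ together contribute $2\int_0^1P^2_{M+2}(t,t\mu)\,dt/t$, which is $S_M(\mu)$ by Lemma \ref{lem:two}.

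We add these contributions and cancel the term $E_{M-1}\star p_2$.
\end{proof}

\section{Solving the recursions}

\subsection{Mellin transforms}

For tame $f$, the transform $\hat f(\nu):=\int_0^1f(\mu)\mu^\nu\,d\mu/\mu$ is holomorphic on $\Rea\nu>-1$. Integration by parts and the Riemann--Lebesgue lemma give
\begin{equation}\label{eq:decay}
\hat f(\nu)=f(1)/\nu+o(1/|\nu|)\qquad\text{uniformly on }\Rea\nu\geq-\tfrac12 .
\end{equation}
For any function $F$, write $F^-(\nu):=F(-\nu)$. For tame $f,h$ and $|\Rea\nu|<1$, Fubini's theorem gives
\begin{equation}\label{eq:star}
\widehat{f\star h}+\big(\widehat{h\star f}\big)^-=\hat f^-\hat h,\qquad
\widehat{1\star f}+\big(\widehat{1\star f}\big)^-=\frac{\hat f^--\hat f}\nu .
\end{equation}
We also need three classical integrals, valid for $0<\Rea\nu<1$:
\begin{equation}\label{eq:mellin}
\int_0^\infty L(\mu)\,\mu^{-\nu}\frac{d\mu}\mu=
\begin{cases}
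K & \text{if }L=\log(1+\mu),\\
2\cos(\theta\nu)K & \text{if }L=\log(1+\tau\mu+\mu^2),\\
\Psi K & \text{if }L=\log(1+\mu)\log(1+1/\mu).
\end{cases}
\end{equation}
To derive them, note that $(1+\mu)^{-\alpha}-1$ has transform $\Gamma(-\nu)\Gamma(\alpha+\nu)/\Gamma(\alpha)$. Differentiating at $\alpha=0$ gives the first line, and shows that $\log^2(1+\mu)$ has transform $-2K(\psi(\nu)+\gamma)$. The third line follows by subtracting the transform $-K'$ of $\log\mu\,\log(1+\mu)$. For the second line, factor $1+\tau\mu+\mu^2=(1+e^{i\theta}\mu)(1+e^{-i\theta}\mu)$.

\subsection{A factorization}

All series in $z$ below are formal. Put
\[ p:=\sum_{m\geq3}z^mp_m,\qquad a(\nu):=z-\frac{z^2}\nu-\hat p(\nu). \]
Proposition \ref{prop:polygon} says that
\begin{equation}\label{eq:p}
zp=z^4p_3+z^2(1\star p)+p\star p .
\end{equation}
We transform this and add its reflection. By \eqref{eq:star},
\[ z(\hat p+\hat p^-)=z^4(\hat p_3+\hat p_3^-)+z^2\,\frac{\hat p^--\hat p}\nu+\hat p\,\hat p^- . \]
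Splitting the first integral of \eqref{eq:mellin} at $\mu=1$ gives $K=\hat p_3+\hat p_3^-+\nu^{-2}$. Expanding $aa^-$, we find
\begin{equation}\label{eq:WH}
a\,a^-=z^2\,(1-z^2K).
\end{equation}
The same computation applies to any series $f,h$ with tame coefficients. It shows that
\begin{equation}\label{eq:linear}
zf=h+z^2(1\star f)+p\star f+f\star p\quad\Longrightarrow\quad \hat f\,a^-+\hat f^-a=\hat h+\hat h^- .
\end{equation}

The next lemma recovers the volumes from identities of this kind.

\begin{lemma}\label{lem:extract}
Let $F=\sum_{M\geq1}z^MF_M$, where each $F_M$ is holomorphic on $\Rea\nu>-1$ apart from at most a simple pole at $0$. Assume that $F_M=V_M/\nu+o(1/|\nu|)$ uniformly on $\Rea\nu\geq-\frac12$. Suppose that
\[ F\,a^-+F^-a=z^3Kw , \]
where $w$ is even, holomorphic on $|\Rea\nu|<1$, and $O(e^{\pi|\nu|/2})$ on $|\Rea\nu|\leq\frac12$. Then $V_M=I(wK^{M/2})$ for all $M\geq2$.
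\end{lemma}

\begin{proof}
Put $H=F/a$ and $V=\sum_MV_Mz^{M-1}$. Each coefficient of $H$ is holomorphic on $\Rea\nu>-1$ except at $0$, and $H=V/\nu+o(1/|\nu|)$ coefficientwise. By \eqref{eq:WH},
\[ H+H^-=\sum_{k\geq1}z^{2k-1}K^kw . \]
Apply $I$, using principal values. Closing the contour to the right gives $I(H)=V/2$. Closing it to the left gives $I(H^-)=V/2-\Res_0H$. Therefore
\begin{equation}\label{eq:V}
V=\sum_{k\geq1}z^{2k-1}I(K^kw)+\Res_0H .
\end{equation}

To find the residue, regard $b=\nu a$ and $G=\nu F$ as power series in $z$ and $\nu$. Since $b/z\equiv\nu$ modulo $z$, we have $b=z(\nu-y)u$, with $u$ a unit and $y=z+O(z^2)$ a series in $z$. Then $\Res_0H=G(y)/b'(y)$. Our two identities become
\[ b\,b^-=-z^2\nu^2(1-z^2K),\qquad G\,b^-+G^-b=-z^3\nu^2Kw . \]
Evaluate them, and the derivative of the first, at $\nu=y$. This gives
\[ z^2K(y)=1,\qquad G(y)\,b(-y)=-zy^2w(y),\qquad b'(y)\,b(-y)=z^4y^2K'(y). \]
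Differentiating the first of these gives $K'(y)\,dy/dz=-2z^{-3}$. Hence
\[ \Res_0H=\tfrac12\,w(y)\,\frac{dy}{dz}. \]
Since $1/z=K^{1/2}(y)$, the coefficient of $z^{M-1}$ in this series is $\frac12\Res_0(wK^{M/2})$. For even $M$ this is zero, because $wK^{M/2}$ is even. For odd $M\geq3$ the function $wK^{M/2}$ is odd, and moving the contour to $\Rea\nu=-\frac12$ shows that
\begin{equation}\label{eq:odd}
I(wK^{M/2})=\tfrac12\Res_0(wK^{M/2}).
\end{equation}
The lemma now follows from \eqref{eq:V}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:C}}

We apply Lemma \ref{lem:extract} three times. In each case the hypothesis at infinity follows from \eqref{eq:decay}. Write $E=\sum_{M\geq2}z^ME_M$. Type $G_2$ is treated in Section \ref{sec:G2}.

\emph{Type $A$.} Take
\[ F=\frac{a-z\,\partial_za}z=\frac z\nu+\sum_{M\geq2}Mz^M\hat p_{M+1}, \]
so that $V_M=M\Vol(A_{M-1})$. By \eqref{eq:WH},
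\[ Fa^-+F^-a=z^{-1}(2-z\partial_z)(aa^-)=2z^3K. \]
The lemma, with $w=2$, gives the formula for $\Vol(A_n)$.

\emph{The disc of trace $\tau$.} By Proposition \ref{prop:disc}, the series $f=E$ satisfies the hypothesis of \eqref{eq:linear} with $h=z^3E_2+z(1\star p)$. Take $F=\hat E+z/\nu$. Then
\begin{align*}
Fa^-+F^-a&=z^3(\hat E_2+\hat E_2^-)+z\,\frac{\hat p^--\hat p}\nu+z\,\frac{a^--a}\nu\\
&=z^3\big(\hat E_2+\hat E_2^-+2\nu^{-2}\big)=2z^3\cos(\theta\nu)K,
\end{align*}
by \eqref{eq:E2} and \eqref{eq:mellin}. The lemma gives Theorem \ref{thm:C}. The case $\tau=0$ is the formula for $\Vol(C_n)$. The case $\tau=2$, divided by $2$, is the formula for $\Vol(B_n)$.

\emph{Type $D$.} Put $q(\mu):=-\log\mu\cdot p(\mu)$, which has tame coefficients and vanishes at $\mu=1$. Substituting $s^2\mapsto s$ in the first term of $\varphi_M$, we get
\[ \sum_{M\geq3}z^{M+1}S_M=\frac2z\,(q\star p)+z\big(1\star q+\log\mu\cdot(1\star p)\big). \]
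Also $q\star p=p\star q+\log\mu\cdot(p\star p)$. Using this and \eqref{eq:p}, the right side becomes
\[ \frac1z\big(z^2(1\star q)+p\star q+q\star p\big)-q-z^3\log\mu\,\log(1+\mu). \]
By Proposition \ref{prop:disc} and \eqref{eq:E2}, the series $f=E+q/z$ therefore satisfies the hypothesis of \eqref{eq:linear} with
\[ h=z^3\log(1+\mu)\log(1+1/\mu). \]
This function is invariant under $\mu\mapsto1/\mu$, so $\hat h+\hat h^-=z^3\Psi K$ by \eqref{eq:mellin}. Since $f(1)=E(1)$, the lemma with $F=\hat f$ and $w=\Psi$ gives the formula for $\Vol(D_n)$.\qed

\section{Evaluating the volumes}

\subsection{Proof of Theorem \ref{thm:B}}

Each volume has the form $I(wK^{M/2})$. For odd $M$ it is given by \eqref{eq:odd}. For even $M$, we move the contour to the right through the half-integers and obtain
\begin{equation}\label{eq:even}
I(wK^{M/2})=-\sum_{k\geq1}\Res_{\nu=k}\big(wK^{M/2}\big).
\end{equation}

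(1) Here $M=n+1$ is odd. Both $\nu K^{1/2}$ and $\cos(\pi\nu/2)$ are power series in $(\pi\nu)^2$ with rational coefficients, so \eqref{eq:odd} is a rational multiple of $\pi^n$. In type $A$ it reads $\Vol(A_n)=\frac1{n+1}\Res_0K^{(n+1)/2}$. This is Lagrange's formula for the inverse of $z=K^{-1/2}(y)$.

(2) In types $A$ and $B$, put $m=(n+1)/2\geq2$. The residue of $K^m$ at $k$ is $(-1)^{mk}\sum_{2j<m}c_j\pi^{2j}k^{2j-n}$, with rational $c_j$ independent of $k$. Each exponent $n-2j$ is odd and at least $m$, so it is at least $3$. The sum over $k$ has the stated form. In type $D$ the claim follows from \eqref{eq:odd} and the expansion of $\Psi$.

(3) By \eqref{eq:mellin}, $K$ is the Mellin transform of a positive function. So $\log K$ is strictly convex on $(0,1)$, and $|K(c+it)|<K(c)$ for $t\neq0$. Move the contour to the minimum point $c=0.645\ldots$, where each weight $w$ is positive. Laplace's method gives $I(wK^{M/2})\sim C\,M^{-1/2}K(c)^{M/2}$ with $C>0$.\qed

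\begin{ex}
Since $\nu^5K^{5/2}=1+\frac5{12}(\pi\nu)^2+\frac{29}{288}(\pi\nu)^4+\cdots$, formula \eqref{eq:odd} gives the stated values for $A_4$, $B_4$, $C_4$ and $D_5$. For $D_4$, the residue of $\Psi K^2$ at $k$ is
\[ \frac4{k^3}\sum_{j<k}\frac1j-\frac2{k^2}\sum_{j\geq k}\frac1{j^2}. \]
By Euler's evaluation of double zeta values, these residues sum to $\zeta(4)-\frac72\zeta(4)$. So \eqref{eq:even} gives $\Vol(D_4)=\frac52\zeta(4)=\pi^4/36$.
\end{ex}

\subsection{Type $G_2$}\label{sec:G2}

The cluster variables $x_i$, for $i\in\ZZ/8$, satisfy $x_{i-1}x_{i+1}=1+x_i^{b_i}$, where $b_i$ alternates between $1$ and $3$. The superunitary region is an octagon. Its edge $\{x_i=1\}$ runs counterclockwise from $P_{i-1}$ to $P_i$, where $P_i$ is the point $x_i=x_{i+1}=1$. Put
\[ \alpha_i=\log x_i\;d\log x_{i+1},\qquad f_i=\log x_i\,\log x_{i+1}+b_i^{-1}\Li_2(-x_i^{b_i}). \]
Then $d\alpha_i=\Omega$ and $\alpha_i-\alpha_{i-1}=df_i$. So $\sum_if_i$ is a constant $\kappa$; this is the dilogarithm identity.

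To evaluate $\kappa$, let $x_1=x_2=\epsilon\to0$. Each of the other six variables is then $\epsilon^{-d}(1+O(\epsilon))$ for some $d\geq1$. As $x\to\infty$ we have $\Li_2(-x)=-\frac{\pi^2}6-\frac12\log^2x+o(1)$. Comparing constant terms gives
\[ \kappa=-\frac{\pi^2}6\sum_{i\neq1,2}b_i^{-1}=-\frac{2\pi^2}3. \]
The form $\alpha_i$ vanishes on the $i$th edge, so Stokes' theorem gives
\[ \Vol(G_2)=\oint\alpha_0=-\sum_{j=1}^8\big(f_j(P_8)-f_j(P_{j-1})\big)=-\kappa-\frac{\pi^2}{12}\sum_{j=1}^8b_j^{-1}=\frac{2\pi^2}9 . \]
This completes the proof of Theorem \ref{thm:A}.

\section{Relation to Teichm\"uller spaces}

In Penner's coordinates \cite{Pen87}, $2\log\lambda_{ij}$ is the signed distance between two horocycles. As observed in \cite{GM22}, the superunitary region of type $A_{N-3}$ therefore parametrizes rings of $N$ non-overlapping horocycles in the hyperbolic plane, each tangent to the next. Theorem \ref{thm:A} gives the volume of this space of packings.

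Theorem \ref{thm:C} does the same for a ring of $M$ horocycles around a cone point of angle $2\theta$, a cusp, or a closed geodesic of length $2|\theta|$. In this picture, the basic step of our recursions inflates one horocycle until it touches another, and then cuts the surface along the geodesic through the point of contact.

\end{document}
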